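\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Plane curves with numbered inflection points]{On the variety of plane curves with numbered inflection points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z_d$ be the Galois closure of the covering of the space of plane curves of degree $d$ by their inflection points. We prove that the irregularity of $Z_d$ vanishes for every $d\geq 3$. Hence it vanishes for all intermediate coverings, and also for their restrictions to generic nets of curves. For $d\geq 4$ the variety $Z_d$ is shown not to be unirational. For $d=3$ we prove that every connected finite unramified covering of the space of nonsingular cubics is birational to the product of a curve and $\PP^8$.
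\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The equation for the inflection points of a plane curve was one of the first geometric equations to be studied by means of Galois theory. For cubics, the configuration of its nine roots was described by Hesse and its group by Jordan; an account of this work is given in \cite{AD}. For curves of arbitrary degree the group was found by Harris \cite{Ha}.

We work over $\CC$. Let $V_d$ be the space of forms of degree $d$ in $x,y,z$, and let $C_F\subset\PP^2$ be the curve $F=0$. A nonsingular curve of degree $d\geq3$ has $n_d=3d(d-2)$ inflection points, counted with multiplicities. Denote by $U_d\subset \PP(V_d)$ the open set of nonsingular curves for which these points are distinct. The pairs consisting of a curve in $U_d$ and one of its inflection points form an unramified covering $\mathcal I_d\to U_d$ of degree $n_d$. Let $\mathcal G_d\subset\mathbb S_{n_d}$ be its monodromy group.

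\begin{thm}[\cite{Ha}; see also \cite{Ku1}]\label{harris}
If $d\geq 4$, then $\mathcal G_d=\mathbb S_{n_d}$. The group $\mathcal G_3$ is the Hesse group $Hes$ of order $216$.
\end{thm}

Let $\widehat Z_d$ be the variety of pairs consisting of a curve in $U_d$ and a numbering of all its inflection points. Its connected components are isomorphic over $U_d$. We fix one of them and denote it by $Z_d$. Thus $Z_d\to U_d$ is the Galois closure of $\mathcal I_d\to U_d$. The intermediate coverings are the quotients $Z_d/H$, $H\subset\mathcal G_d$. For an irreducible variety $X$, we write $q(X)=\dim H^1(\mathfrak X,\mathcal O_{\mathfrak X})$, where $\mathfrak X$ is a smooth projective model of $X$.

Kulikov \cite{Ku2} proved that $q(\mathcal I_3)=0$, by proving the same for the surface lying over a generic net of cubics. Popov then showed that $\mathcal I_3$ is unirational \cite{P1} and, in fact, rational \cite{P2}. The variety $\mathcal I_d$ itself presents no new difficulty for $d\geq4$, since the tangent line makes it an open subset of a projective bundle over the flag variety. This says little about $Z_d$: already for a generic map $\PP^1\to\PP^1$ of degree three, the Galois closure is an elliptic curve.

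The main result of this paper (Theorem \ref{main}) is that
$$q(Z_d/H)=0\qquad\text{for every } d\geq 3 \text{ and every subgroup } H\subset\mathcal G_d .$$
Kulikov's theorem is the case where $d=3$ and $H$ is the stabilizer of a point. The same vanishing holds over generic nets (Corollary \ref{nets}).

We also examine how far Popov's theorem extends. For cubics it extends to all coverings: every connected finite unramified covering of $U_3$ is birational to $\Gamma\times\PP^8$ for some curve $\Gamma$, so it is rational if and only if its irregularity vanishes (Theorem \ref{cubic}). For $d\geq4$ it fails: $Z_d$ is not unirational, and some of the varieties $Z_d/H$ have smooth projective models that are not simply connected (Theorem \ref{nonrat}). So the conclusion of the main theorem cannot be replaced by either of these stronger properties.

In \S1 we collect facts on maps to abelian varieties. In \S2 we describe the inflection points of curves close to the union of a line and a curve of degree $d-1$. This degeneration was used in \cite{Ku1} to compare $\mathcal G_{d-1}$ with $\mathcal G_d$, and the monodromy near a node was studied in \cite{Ku1,Ku2}. In \S3 we prove Theorems \ref{cubic} and \ref{nonrat}. In \S4 we prove the main theorem by induction on $d$. A nonconstant Albanese map of $Z_d$ would give a system of invariants of ternary forms, and we use \S2 to show that these invariants do not all vanish at a certain nullform.

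\section{Coverings and maps to abelian varieties}

\subsection{On maps to abelian varieties.}
In what follows, $A$ is an abelian variety. The following facts are well known (see \cite[Ch.~II]{La} for $(ii)$ and $(iii)$).

\begin{claim}\label{ab}
$(i)$ A meromorphic map from a complex manifold to $A$ is holomorphic.

$(ii)$ We have $q(X)=0$ if and only if all rational maps from $X$ to abelian varieties are constant. This holds if $X$ is unirational.

$(iii)$ If $X$ and $Y$ are smooth irreducible varieties, then every morphism $X\times Y\to A$ is the sum of a morphism $X\to A$ and a morphism $Y\to A$.
\end{claim}

For $(i)$, one lifts the map to the universal covering of $A$ on the complement of the indeterminacy locus in a ball, and applies Hartogs' theorem.

\begin{lem}\label{ext}
Let a finite group $\mathcal G$ act on the variety $A$, and let $\mu:M\dashrightarrow A/\mathcal G$ be a rational map of a smooth variety. Let $W$ be an analytic neighbourhood of a point $o\in M$, and suppose that $\mu$ is regular on $W\setminus D$ for a hypersurface $D\subset W$. Let $\varphi:W'\to W$ be a finite surjective holomorphic map of a connected complex manifold. If $\mu\circ\varphi$ lifts to a holomorphic map $\beta:W'\setminus\varphi^{-1}(D)\to A$, then $\mu$ is regular at $o$.
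\end{lem}

\begin{proof}
Let $\Gamma\subset M\times A/\mathcal G$ be the closure of the graph of $\mu$, and let $\Gamma'\subset W'\times A$ be its preimage. Over $W'\setminus \varphi^{-1}(D)$, the analytic set $\Gamma'$ is the union of the graphs of the maps $g\circ\beta$, $g\in\mathcal G$. Hence the closure of the graph of $\beta$ is a component of $\Gamma'$, that is, $\beta$ is meromorphic on $W'$. By Claim \ref{ab}, it is holomorphic. As $\varphi$ is proper, the fibre of $\Gamma$ over $o$ is contained in the image of the finite set $\beta(\varphi^{-1}(o))$. It remains to apply Zariski's main theorem.
\end{proof}

\subsection{On numberings of points.}
A holomorphic map $S\to U_d$ of a connected manifold is a family of curves. We say that this family {\it splits} if its monodromy on the inflection points is trivial. In this case the map lifts to $Z_d$. Note also that $PGL(3,\CC)$ acts on $\widehat Z_d$ and, being connected, preserves $Z_d$.

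We shall use the uniform position theorem in the following form.

\begin{claim}[{\cite[Ch.~III, \S1]{ACGH}}]\label{upt}
Let $C\subset\PP^r$, $r\geq2$, be a reduced irreducible nondegenerate curve of degree $n$, possibly singular. The monodromy group of its generic hyperplane section is $\mathbb S_n$. Equivalently, the variety of transversal hyperplane sections with numbered points is irreducible.
\end{claim}

\section{Local monodromy near curves containing a line}

\subsection{The family of curves.}\label{family}
Let $d\geq4$ and $m=d-1$. Denote by $B_k$ the space of forms of degree $k$ in $x,y$, and by $L$ the line $z=0$. Put $M=V_m\times B_d\times\CC$ and consider the family of curves $C_\Phi$, where
$$\Phi=zF+\lambda G,\qquad (F,G,\lambda)\in M.$$
Write $F_0=F(x,y,0)$. Near $L$ we work in the chart $y=1$, with coordinates $(x,z)$. If the polynomial $F_0(x)$ has $m$ distinct roots $a_1,\dots,a_m$, we put
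\begin{equation}\label{R}
\kappa_i=\frac{G(a_i)}{F_0'(a_i)},\qquad R_\kappa(x)=\sum_{i=1}^m\kappa_i\prod_{j\neq i}(x-a_j)^3 .
\end{equation}
For fixed $F_0$, the linear map $G\mapsto(\kappa_1,\dots,\kappa_m)$ is surjective.

\begin{lem}\label{irr}
Let $a_1,\dots,a_m\in\CC$ be distinct, $m\geq3$. Consider the tuples $(k_1,\dots,k_m;x_1,\dots,x_{3m-3})$ such that all $k_i\ne0$ and the $x_j$ are distinct roots of $R_\kappa$, where $\kappa_i=k_i^3$. They form a nonempty smooth irreducible variety.
\end{lem}

\begin{proof}
The polynomials $R_i=\prod_{j\neq i}(x-a_j)^3$ are linearly independent, have degree $3m-3$, and have no common zero. They define a morphism $\PP^1\to\PP^{m-1}$ for which $a_1$ is the only preimage of $(1:0:\dots:0)$. So the induced map onto the normalization of the image is totally ramified at $a_1$. But the function $R_3/R_2=(x-a_2)^3/(x-a_3)^3$ is unramified at $a_1$. Therefore the morphism is birational onto its image.

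By Claim \ref{upt}, the numberings of the roots of $R_\kappa$ form a connected Galois covering, with group $\mathbb S_{3m-3}$, of a dense open set in the space of $\kappa$. The choices of the $k_i$ form a connected Galois covering with group $\ZZ_3^m$. These groups have no common nontrivial quotient, so the fibre product of the two coverings is connected.
\end{proof}

Let $T\subset B_m\times B_d$ be the set of pairs $(F_0,G)$ for which $F_0(x)$ has $m$ distinct roots, all $\kappa_i\neq0$, and $R_\kappa$ has $3m-3$ distinct roots. It is open, and it is nonempty by Lemma \ref{irr}. Put
$$E=\{(F,G,0)\in M\mid (F_0,G)\in T\}.$$
The fibre $E_\tau$ of $E$ over $\tau=(F_0,G)\in T$ is the whole affine space $F_0+zV_{m-1}$.

At a point of $E$ the curve $C_F$ is transversal to $L$. Near $(a_i,0)$ it has an equation
$$x=a_i+b_iz+\gamma_iz^2+\cdots,$$
and $(a_i,0)$ is an inflection point of $C_F$ if and only if $\gamma_i=0$. Adding $\varepsilon y^{m-2}z^2$ to $F$ changes $\gamma_i$ by $-\varepsilon/F_0'(a_i)$. Hence the differential of $\gamma_i$ vanishes nowhere.

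\subsection{Four types of curves.}
An inflection point is {\it ordinary} if the tangent line has contact of order exactly three. On a singular curve, only nonsingular points will be called inflection points. We distinguish the following types of forms $F\in V_m$, and of the corresponding points of $E$:
\begin{itemize}
\item[(0)] $C_F\in U_m$, and no inflection point lies on $L$;
\item[(1)] $C_F\in U_m$, and exactly one inflection point lies on $L$;
\item[(2)] $C_F$ is nonsingular and has $n_m-2$ ordinary inflection points and one point with contact of order four, none of them on $L$;
\item[(3)] the only singularity of $C_F$ is a node, at which neither branch has an inflection, and $C_F$ has $n_m-6$ ordinary inflection points, none of them on $L$.
\end{itemize}

\begin{claim}\label{codim}
The remaining forms lie in a closed subset of $V_m$ of codimension at least two.
\end{claim}

\begin{proof}
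For $m\geq4$, the closure of the set of curves with a non-ordinary inflection point is an irreducible hypersurface. Its generic member is nonsingular and has exactly $n_m-1$ inflection points (this is classical; see \cite[Proposition 1]{Ku1}). An irreducible cubic has only ordinary inflection points. The singular curves form another irreducible hypersurface. Its generic member has one node, without inflectional branches, and by the above all its inflection points are ordinary. Their number is $n_m-6$ by Pl\"ucker's formula.

It remains to consider the conditions involving $L$. For a fixed curve of one of these kinds, or in $U_m$, the lines through an inflection point have codimension one in the dual plane, and the lines through two of them have codimension two. Since $PGL(3,\CC)$ is transitive on lines, the codimensions are the same when the line is fixed and the curve varies.
\end{proof}

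\subsection{The inflection points of nearby curves.}\label{near}
Fix a point $o\in E$ of one of the four types. We find the inflection points of $C_\Phi$ for $(F,G,\lambda)$ close to $o$ and $\lambda\ne0$. All functions below depend holomorphically on these parameters.

\smallskip
{\it Points near $L\setminus C_F$.} Here $C_\Phi$ is a graph $z=\lambda\psi(x)$, where $\psi=-G/F_0$ for $\lambda=0$. The function $G/F_0$ is the sum of a linear function and $\sum\kappa_i/(x-a_i)$. Therefore
$$\psi''|_{\lambda=0}=-2R_\kappa(x)\prod_i(x-a_i)^{-3}.$$
Each of the $3m-3$ simple roots of $R_\kappa$ thus gives an inflection point depending holomorphically on the parameters.

\smallskip
{\it Points near $(a_i,0)$.} The functions $z$ and $w=-F/G$ are local coordinates, in which $C_\Phi$ is given by $zw=\lambda$. Write $x=\xi(z,w)=\sum c_{jk}z^jw^k$. Then $c_{01}=-\kappa_i$ and $c_{20}=\gamma_i$. On $C_\Phi$ the function $z$ is a local parameter, and
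$$z^2\frac{d^2x}{dz^2}=\Psi(z,w):=\sum(j-k)(j-k-1)c_{jk}z^jw^k .$$
We have $\Psi(z,0)=z^2\xi_{zz}(z,0)$ and $\Psi_w(0,0)=-2\kappa_i\neq0$. Solving $\Psi=0$ for $w$, we see that the inflection points are given by
\begin{equation}\label{node}
\lambda=z^3\,\xi_{zz}(z,0)\,\epsilon(z),\qquad \epsilon(0)=\frac1{2\kappa_i}.
\end{equation}
The right-hand side does not depend on $\lambda$.

Suppose that $\gamma_i(o)\neq0$. Put $\lambda=\nu^3$ and $z=\nu\rho$. Then (\ref{node}) has three distinct solutions $\rho$, holomorphic in $(F,G,\nu)$. For $\nu=0$ they are the roots of
\begin{equation}\label{rho}
\rho^3=\kappa_i/\gamma_i .
\end{equation}

Suppose that $\gamma_i(o)=0$, so that $o$ has type (1). Then $\xi_{zz}(z,0)$ has a simple zero $z=s(F,G)$. The function $s$ differs from $\gamma_i$ by a unit, so $s$ and $\lambda$ are part of a coordinate system at $o$. Equation (\ref{node}) becomes $\lambda=z^3(z-s)\cdot(\text{unit})$ and has four small solutions. Besides $z=0$, its right-hand side has one critical point $z=s(\frac34+O(s))$, and the critical value is $s^4$ times a unit. After multiplying $s$ by a unit, we may therefore assume that the four solutions are distinct outside
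\begin{equation}\label{branch}
\lambda(\lambda-108s^4)=0 .
\end{equation}
Their monodromy around the first component is a $3$-cycle, and around the second it is a transposition.

\smallskip
{\it Points near $C_F\setminus L$.} In the chart $z=1$ the equation of $C_\Phi$ is $F+\lambda G=0$. Each ordinary inflection point of $C_F$ outside $L$ deforms holomorphically.

Let $o$ have type (2). Choose affine coordinates $\xi_1,\xi_2$ centred at the non-ordinary inflection point, with tangent line $\xi_2=0$. The curve is a graph $\xi_2=\eta(\xi_1)$, and $\eta''$ is a unit times $\xi_1^2+b\xi_1+c$, where $b(o)=c(o)=0$. Adding $\varepsilon\xi_1^2$ to $F$ changes $c$ to first order. So $\delta=b^2-4c$ and $\lambda$ are part of a coordinate system at $o$. We get two inflection points, which are holomorphic in $\delta^{1/2}$ and distinct for $\delta\neq0$.

Let $o$ have type (3). By the Morse lemma with parameters, there are coordinates $u,v$ near the node in which $F+\lambda G=uv-\delta$, where $\delta$ is a function of the parameters. Varying the constant term of $F$, we see that $\delta$ and $\lambda$ are part of a coordinate system at $o$. Choose affine coordinates $\xi_1=u+\cdots$, $\xi_2=v+\cdots$, depending on the parameters. The field $\theta=u\partial_u-v\partial_v$ is tangent to the curves, so the inflection points are the zeros of
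$$\theta\xi_1\cdot\theta^2\xi_2-\theta\xi_2\cdot\theta^2\xi_1=uv\,h_0(u,v)+u^3h_1(u)+v^3h_2(v).$$
Here $h_0(0,0)=2$. If $\xi_2(u,0)=cu^2+\cdots$, then $h_1(0)=2c$, which is nonzero because the branch $v=0$ has no inflection. Likewise $h_2(0)\neq0$. Put $\delta=s^3$ and $(u,v)=(s\rho,s^2/\rho)$. The equation becomes
$$h_0+\rho^3h_1+s^3\rho^{-3}h_2=0,$$
and it has three simple nonzero roots for $s=0$. Exchanging $u$ and $v$ gives three more points. We get six inflection points, which are holomorphic in $\delta^{1/3}$ and distinct for $\delta\neq0$.

\subsection{Local splitting of the family.}
Denote by $E_0\subset E$ the open set of points of type (0). For $o\in E_0$, let $J(o)$ be the disjoint union of three sets: the inflection points of $C_F$, the roots of $R_\kappa$, and the pairs $(a_i,\rho)$ satisfying (\ref{rho}).

\begin{prop}\label{split}
Let $o\in E$ be of one of the types {\rm (0)--(3)}. There exist a neighbourhood $W\subset M$ of $o$, a hypersurface $D\subset W$, and a finite surjective holomorphic map $\varphi:W'\to W$ of a connected manifold, such that $C_\Phi\in U_d$ over $W\setminus D$ and the family splits over $W'\setminus\varphi^{-1}(D)$.

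For type {\rm (0)} one can take $D=\{\lambda=0\}$ and define $\varphi$ by $\lambda=\nu^3$. The inflection points are then labelled by the set $J(o)$, through their limits and the limits of $z/\nu$ as $\nu\to0$.
\end{prop}

\begin{proof}
Let $W$ be a small polydisk in the coordinates found above. Define $D$ by $\lambda=0$ for type (0), by (\ref{branch}) for type (1), and by $\lambda\delta=0$ for types (2) and (3). The local equations $zw=\lambda$ and $uv=\delta$ show that $C_\Phi$ is nonsingular outside $D$. In each case we have found
$$(3m-3)+3m+n_m=n_d$$
distinct inflection points. So there are no others, and $C_\Phi\in U_d$.

For types (0), (2) and (3), it suffices to extract $\lambda^{1/3}$ and, in the last two cases, $\delta^{1/2}$ and $\delta^{1/3}$ respectively. The labelling for type (0) was obtained in subsection \ref{near}.

For type (1), the monodromy has order three around $\lambda=0$ and order two around $\lambda=108s^4$. We use the octahedral forms \cite{Kl}
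\begin{gather*}
f_6=uv(u^4-v^4),\qquad f_8=u^8+14u^4v^4+v^8,\\
f_{12}=u^{12}-33u^8v^4-33u^4v^8+v^{12},
\end{gather*}
which satisfy $f_8^3-108f_6^4=f_{12}^2$. Define $\varphi$ by $s=f_6$, $\lambda=f_8^3$, leaving the other coordinates unchanged. This map is finite, since $f_6$ and $f_8$ are coprime. The domain $W'=\varphi^{-1}(W)$ is star-shaped. Hence $\pi_1(W'\setminus\varphi^{-1}(D))$ is generated by conjugates of small loops around the components of $f_8f_{12}=0$. These loops have trivial monodromy, because $\lambda$ has become a cube and $\lambda-108s^4$ a square.
\end{proof}

\section{On the rationality of the coverings}

\subsection{Coverings of the space of cubic curves.}
Quotients of the plane by finite groups of transformations defined over a non-closed field were studied in \cite{Tr}. In the following lemma the group is defined over the field, but its elements need not be.

\begin{lem}\label{plane}
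Let $k\supset\CC$ be a field, and let $C\subset\PP^2_k$ be a nonsingular cubic with $j(C)\neq0,1728$. If $H\subset PGL_{3,k}$ is a finite algebraic subgroup preserving $C$, then $\PP^2_k/H$ is rational over $k$.
\end{lem}

\begin{proof}
Over $\overline k$, the group of projective automorphisms of $C$ is $N\rtimes\{\pm1\}$, where $N\simeq\ZZ_3^2$ consists of the translations by $3$-torsion points. Hence $H(\overline k)$ is trivial, or is isomorphic to $\ZZ_2$, $\mathbb S_3$ or $\ZZ_3$, or contains $N$.

An involution has a unique isolated fixed point and a unique line of fixed points. A group $\mathbb S_3$ has a unique fixed point and a unique invariant line. In both cases the point and the line are defined over $k$ and are not incident. So $H$ acts linearly on the complement $\mathbb A^2_k$ of the line. The map $\mathbb A^2_k/H\dashrightarrow\PP^1_k/H$ is generically a torsor under $\mathbb G_m/(H\cap\mathbb G_m)\simeq\mathbb G_m$. The quotient is therefore rational, by Hilbert's Theorem 90 and L\"uroth's theorem.

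Let $H(\overline k)\simeq\ZZ_3$. A generator has no fixed points on $C$, so its eigenvalues are distinct. The identity component of the centralizer of $H$ is then a two-dimensional $k$-torus $\mathbf T\supset H$. It acts simply transitively on the complement of a triangle, and this complement has $k$-points. So $\PP^2_k/H$ is birational to $\mathbf T/H$, and every two-dimensional torus is rational \cite[\S4.9]{Vo}.

Finally, let $H\supset N$. Over $\overline k$ we can put $C$ into the Hesse pencil. The group of projective transformations preserving its nine base points is $Hes=N\rtimes Hes^1$, where $Hes^1$ is the stabilizer of one base point $q_1$ (see \cite{AD}). The set of inflection points of $C$ is defined over $k$. Hence our plane is the twist of the standard one by a homomorphism $\operatorname{Gal}(\overline k/k)\to Hes$.

Let $\psi:\PP^2\dashrightarrow\PP^2$ be multiplication by three on the members of the pencil, with origin $q_1$. This map is defined over $\CC$, has degree nine, is $N$-invariant, and commutes with $Hes^1$. So it identifies $\PP^2/N$ birationally with $\PP^2$, equivariantly with respect to $Hes\to Hes^1$. Twisting, we find that $\PP^2_k/N$ is birational to a form of the plane having the $k$-point $q_1$, that is, to $\PP^2_k$. The group $H/N$ has order at most two and acts projectively on this plane. This case has already been treated.
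\end{proof}

\begin{thm}\label{cubic}
Let $X\to U_3$ be a connected finite unramified covering. Let $\Gamma$ be the smooth projective curve whose function field $k$ is the algebraic closure of $\CC(j)$ in $\CC(X)$. Then $X$ is birational to $\Gamma\times\PP^8$. In particular, $q(X)$ is the genus of $\Gamma$, and $X$ is rational if and only if $q(X)=0$. All the varieties $Z_3/H$, $H\subset \mathcal G_3$, are rational.
\end{thm}

\begin{proof}
The group $SL_3$ is simply connected, so its action on $U_3$ lifts to $X$. The geometric fibres of $j:U_3\to\mathbb A^1$ are orbits. The generic fibre $X_k$ of $X\to\Gamma$ is geometrically a connected unramified covering of such an orbit. Hence it is a homogeneous space of $SL_{3,k}$ with finite stabilizers.

By the theorems of Tsen and Springer, every homogeneous space of a connected linear group over the function field of a complex curve has a rational point \cite[Ch.~III, \S2.4]{Se}. The stabilizer of this point either contains the centre of $SL_3$ or meets it trivially. Accordingly, $X_k\simeq H\backslash\mathbf G$, where $\mathbf G$ is $PGL_3$ or $SL_3$, and $H$ acts faithfully on $\PP^2_k$, preserving a nonsingular cubic with transcendental $j$-invariant.

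For both groups $\mathbf G$, the stabilizer $\mathbf P$ of a point of $\PP^2$ is isomorphic to $\mathbb G_a^2\rtimes GL_2$. The map $H\backslash\mathbf G\to H\backslash\PP^2_k$ is generically a $\mathbf P$-torsor, and such torsors are trivial over any field. So $X_k$ is birational to $(\PP^2_k/H)\times\mathbb A^6_k$, which is rational over $k$ by Lemma \ref{plane}. This proves that $X$ is birational to $\Gamma\times\PP^8$.

The projective transforms of the nonsingular members of the Hesse pencil form a split family that dominates $U_3$. Its base is open in $PGL(3,\CC)\times\PP^1$. Hence $Z_3$ and its quotients are unirational, and for them $\Gamma=\PP^1$.
\end{proof}

\begin{rem}
Let $X$ consist of the pairs $(C,P)$, $P\in C$, such that $\mathcal O_C(3P)\otimes\mathcal O_C(-1)$ has order exactly $n$. The fibres of the natural map from $X$ to the modular curve $Y_1(n)$ are single orbits. So $X$ is birational to $X_1(n)\times\PP^8$, and it is rational exactly when $n\leq10$ or $n=12$. The case $n=1$ is the theorem of \cite{P2}.
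\end{rem}

\subsection{Curves of degree at least four.}
Here the obstruction comes from permutations that occur in the global monodromy but in no one-parameter degeneration.

\begin{prop}\label{prime}
Let $C$ be a nonsingular plane curve of degree $d\geq3$ over $K=\CC((t))$, and let $p>d(d-1)$ be a prime. Then $C$ has no inflection point of degree $p$ over $K$.
\end{prop}

\begin{proof}
Suppose that $Q$ is such a point. In generic affine coordinates over $K$, the equation $f(x,y)$ of $C$ is monic of degree $d$ in $y$, and we have $f_y(Q)\neq0$ and $x(Q)\notin K$. The discriminant $\Delta(x)$ of $f$ with respect to $y$ is nonzero and has degree at most $d(d-1)<p$. Replacing $K$ by an extension of degree prime to $p$, we may assume that all its roots lie in $K$.

Subtract from $x$ the terms of the series $x(Q)$ with integer exponents, and multiply $x$ by a power of $t$. Then $r=\ord x(Q)$ satisfies $0<r<1$ and has denominator $p$. Multiplying $y$ by a power of $t$, we may also assume that the monic polynomial $f$ lies in $\CC[[t]][x,y]$.

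Put $v=t/x$, so that $\CC[[t]][x]\subset\CC[[x,v]]$. For $c\in K$, the element $x-c$ is a unit of $\CC[[x,v]]$ times $x$ if $\ord c\geq1$, and a unit times $t^{\ord c}$ if $\ord c\leq0$. Thus $\Delta$ is a monomial in $x,v$ times a unit. By the Abhyankar--Jung theorem \cite{PR}, the roots $y_1,\dots,y_d$ of a monic polynomial with such a discriminant lie in $\CC[[x^{1/e},v^{1/e}]]$ for some $e$. The Galois group of $f$ has exponent dividing $d!$, so we can take $e=d!$. This number is prime to $p$.

Choose an $e$-th root of $x(Q)$ and substitute it for $x^{1/e}$, with $v^{1/e}=t^{1/e}/x^{1/e}$. This is possible because $r>0$ and $1-r>0$. One of the roots, say $y_1$, takes the value $y(Q)$. Write it as
$$y_1=\sum_{k\in\frac1e\ZZ}c_k(t)x^k,\qquad c_k\in\CC[[t^{1/e}]].$$
Give the monomial $t^jx^k$ the weight $j+rk$, and call the part of lowest weight of a series its initial form. Since $C$ contains no line,
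$$f(x,c_0+c_1x)=\prod_{i=1}^d(c_0+c_1x-y_i)$$
is a nonzero polynomial in $x$, of degree at most $d$, over $\CC[[t^{1/e}]]$. Its monomials have pairwise distinct weights, because $d<p$ and $p\nmid e$. So its initial form is a monomial, and the same is true for each factor. Hence the initial form of $y_1-c_0-c_1x$ is a monomial $ct^jx^k$ with $k\neq0,1$.

It follows that the initial form of $x^2\partial^2y_1/\partial x^2$, where $t$ is kept fixed, is the nonzero monomial $k(k-1)ct^jx^k$. So this series does not vanish under our substitution. Since $f_y(Q)\neq0$, its value is the value of $x^2d^2y/dx^2$ at $Q$. This is zero, a contradiction.
\end{proof}

\begin{thm}\label{nonrat}
Let $d\geq4$, and let $\mathfrak Z$ be a smooth projective $\mathcal G_d$-equivariant compactification of $Z_d$. Every element $\sigma\in\mathcal G_d$ of prime order $p>d(d-1)$ acts on $\mathfrak Z$ without fixed points. Consequently, $\chi(\mathcal O_{\mathfrak Z})$ is divisible by all primes $p$ with $d(d-1)<p\leq n_d$, the variety $Z_d$ is not unirational, and the smooth projective model $\mathfrak Z/\langle\sigma\rangle$ of $Z_d/\langle\sigma\rangle$ is not simply connected.
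\end{thm}

\begin{proof}
Suppose that $\sigma$ has a fixed point. Choose local coordinates $u_i$ there in which $\sigma$ multiplies $u_i$ by $\varepsilon^{w_i}$, where $\varepsilon$ is a primitive $p$-th root of unity and $w_i>0$. For generic constants $c_i$, the arc $u_i=c_is^{w_i}$ lies in $Z_d$ for small $s\neq0$, and $\sigma$ acts on it by $s\mapsto\varepsilon s$. Its image in $U_d$ is a curve over $\CC((s^p))$. The inflection points of this curve are defined over $\CC((s))$, and $s\mapsto \varepsilon s$ permutes them nontrivially. This contradicts Proposition \ref{prime}.

Thus $\mathfrak Z\to\mathfrak Z/\langle\sigma\rangle$ is an unramified covering of degree $p$, and $p$ divides $\chi(\mathcal O_{\mathfrak Z})$. By Theorem \ref{harris}, such a $\sigma$ exists for each prime in the stated range. As $n_d\geq2d(d-1)$, this range contains a prime by Bertrand's postulate. Hence $\chi(\mathcal O_{\mathfrak Z})\neq1$. So $\mathfrak Z$ has a nonzero holomorphic form of positive degree and is not unirational.
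\end{proof}

\section{Calculation of the irregularity}

\subsection{Numbering the points of a line section.}
For $m\geq3$, let $X_m$ be the variety of triples consisting of a form $F\in V_m$ such that $C_F\in U_m$ is transversal to $L$, a point of $Z_m$ over $C_F$, and a numbering of $C_F\cap L$.

\begin{lem}\label{line}
The variety $X_m$ is irreducible. If $q(Z_m)=0$, then $q(X_m)=0$.
\end{lem}

\begin{proof}
Let $\mathcal X$ be the variety of triples consisting of a point $\zeta\in Z_m$, a line $\ell$ transversal to the corresponding curve $C_\zeta$, and a numbering of $C_\zeta\cap\ell$. The projection $\mathcal X\to Z_m$ is smooth, and its fibres are irreducible by Claim \ref{upt}. So $\mathcal X$ is irreducible. The transformations $z\mapsto z+ux+vy$ act simply transitively on a dense open set of lines containing $L$. Hence $X_m\times\CC^2$ is isomorphic to a $\CC^*$-bundle over a dense open subset of $\mathcal X$. It therefore suffices to show that every morphism $\beta:\mathcal X\to A$ is constant on the fibres of $\mathcal X\to Z_m$.

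Fix $\zeta\in Z_m$ and a union $C_0$ of $m$ lines in general position. Take the preimage in $Z_m$ of the pencil spanned by $C_\zeta$ and $C_0$, and let $\Theta$ be the smooth completion of its component through $\zeta$. Let $\theta_0\in\Theta$ be a point over $C_0$. Let $\Lambda\simeq\PP^1$ be the pencil of lines through a generic point of $\PP^2$. The variety $\mathcal X$ defines a finite covering of an open subset of $\Theta\times\Lambda$. Denote by $S$ the normalization of $\Theta\times\Lambda$ in this covering.

If $\ell\in\Lambda$ contains no node of $C_0$, then $S$ is unramified over $(\theta_0,\ell)$. Otherwise $\ell$ contains exactly one node. Let $s$ be a coordinate on $\Lambda$ centred at $\ell$. Near $(\theta_0,\ell)$, all the intersection points but two are holomorphic. The remaining two are the roots of a quadratic equation, whose discriminant has a zero of order exactly two in $s$ for $\theta=\theta_0$. So, after a change of the coordinate $s$, the surface $S$ is locally the normalization of $w^2=s^2-c(\theta)$. It is therefore smooth or has a singularity of type $A_k$.

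The components of the fibre of $S$ over $\theta_0$ map birationally onto $\Lambda$, since the points of $C_0\cap\ell$ are labelled by the components of $C_0$. Hence, on the minimal resolution $\widetilde S$ of $S$, the fibre over $\theta_0$ consists of rational curves. By Claim \ref{ab}, $\beta$ defines a morphism $\widetilde S\to A$ that contracts them. The pullback of an ample divisor thus has degree zero on one fibre of $\widetilde S\to\Theta$, and so on all fibres. Therefore every component of the fibre over $\zeta$ is contracted.

We have shown that, for fixed $\zeta$, the map $\beta$ is locally constant along generic pencils of lines. Hence it is constant on the irreducible fibre of $\mathcal X$ over $\zeta$.
\end{proof}

\subsection{The invariants defined by the Albanese map.}\label{inv}
Let $d\geq4$ and $m=d-1$; we return to the notation of \S2. Let $\alpha:Z_d\to A$ be the Albanese map of a smooth compactification, restricted to $Z_d$. By the universal property, $\mathcal G_d$ acts on the variety $A$ so that $\alpha$ is equivariant. Embed $A/\mathcal G_d$ in a projective space. Then $\alpha$ induces a morphism
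$$\mu=(g_0:\dots:g_r):U_d\to A/\mathcal G_d\subset\PP^r,$$
where the $g_i$ are homogeneous polynomials on $V_d$ of the same degree, without a common factor.

\begin{claim}\label{null}
If $q(Z_d)>0$, then $g_i(zF_0+G)=0$ for all $i$, all $F_0\in B_m$ and all $G\in B_d$.
\end{claim}

\begin{proof}
The map $\mu$ is not constant, so the $g_i$ have positive degree. The group $SL(3,\CC)$ is a rational variety, so $\alpha$ is constant on its orbits. Hence each element of this group multiplies all the $g_i$ by one scalar. As the group has no nontrivial characters, the $g_i$ are invariants. Applying $(x,y,z)\mapsto(tx,ty,t^{-2}z)$, we get
$$g_i(zF_0+G)=g_i(t^{d-3}zF_0+t^dG).$$
It remains to let $t\to0$.
\end{proof}

Write
\begin{equation}\label{tilde}
g_i(zF+\lambda G)=\lambda^l\,\widetilde g_i(F,G,\lambda),\qquad i=0,\dots,r,
\end{equation}
with polynomials $\widetilde g_i$ and the largest possible common exponent $l$. For $\lambda\neq0$ the map $(F,G)\mapsto zF+\lambda G$ is a linear isomorphism onto $V_d$. Hence the $\widetilde g_i$ have no common factor. Their common zeros are therefore exactly the indeterminacy points of the map
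$$\widetilde\mu=\mu\circ\Phi=(\widetilde g_0:\dots:\widetilde g_r):M\dashrightarrow A/\mathcal G_d .$$

\begin{claim}\label{reg}
The map $\widetilde\mu$ is regular at all points of $E$ of types {\rm (0)--(3)}.
\end{claim}

\begin{proof}
The split family of Proposition \ref{split} lifts to $Z_d$. Compose the lift with $\alpha$ and apply Lemma \ref{ext}.
\end{proof}

\begin{prop}\label{const}
If $q(Z_m)=0$, then $\widetilde\mu$ is constant on $E_\tau\cap E_0$ for each $\tau\in T$.
\end{prop}

\begin{proof}
Let $P\to E_0$ be the finite unramified covering whose points over $(F,G,0)$ are the following data:
\begin{itemize}
\item a point of $Z_m$ over $C_F$, and a numbering $a_1,\dots,a_m$ of the roots of $F_0$;
\item a numbering $x_1,\dots,x_{3m-3}$ of the roots of $R_\kappa$;
\item numbers $\rho_1,\dots,\rho_m$ with $\rho_i^3=\kappa_i/\gamma_i$.
\end{itemize}
Keeping only $F$ and the first item, we get a morphism $\pi:P\to X_m$.

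We first lift $\widetilde\mu|_{E_0}$ to a morphism $\beta:P\to A$. Extend $\alpha$ to $\widehat Z_d$ by identifying each component with $Z_d$ over $U_d$. Let $M'\to M$ be the covering $\lambda=\nu^3$, and let $N$ be the normalization of $M'$ in the pullback of $\widehat Z_d\to U_d$. By Proposition \ref{split}, $N$ is unramified over $E_0\subset M'$, and its fibre over $o\in E_0$ is the set of numberings of $J(o)$. In particular, $N$ is smooth at these points. So $\alpha$ induces a map $N\dashrightarrow A$ that is regular there and lifts $\widetilde\mu$. A point of $P$ determines a numbering of $J(o)$, since the solutions of (\ref{rho}) are the products of $\rho_i$ with the cube roots of unity. This gives a morphism $P\to N$ over $M'$, and hence $\beta$.

Let $v\in zV_{m-1}$. We regard it as a constant vector field on $V_m$ and on $E$, and lift it to the unramified coverings $X_m$ and $P$ of open subsets of these varieties. For a translation-invariant $1$-form $\omega$ on $A$, consider the function
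$$f=(\beta^*\omega)(v)$$
on $P$. The fields $v$ span the tangent spaces of $E_\tau$, and $E_\tau\cap E_0$ is connected. So it suffices to prove that $f=0$.

Let us show that $f$ is constant on the fibres of $\pi$. Fix a point of $\pi(P)$, and let $b=(F_0,a_1,\dots,a_m)$ be the corresponding form with numbered roots. Consider the points of $\pi(P)$ with this value of $b$, together with a choice of cube roots $c_i$ of the $\gamma_i$. They form a smooth variety, to which $v$ lifts. Let $X_b$ be a component of it containing a point over the fixed one. Next, let $Y_b$ be the variety of tuples $(G;k_1,\dots,k_m;x_1,\dots,x_{3m-3})$, where $(F_0,G)\in T$, $k_i^3=\kappa_i$, and the $x_j$ are the roots of $R_\kappa$. It is the product of an affine space and the variety of Lemma \ref{irr}, so it is smooth and irreducible.

The formula $\rho_i=k_i/c_i$ defines a morphism $X_b\times Y_b\to P$. It maps each set $\{\xi\}\times Y_b$ onto a whole fibre of $\pi$, and it takes the field $v$ on the first factor to the field $v$ on $P$. By Claim \ref{ab}$(iii)$, its composition with $\beta$ is a sum $\beta_1+\beta_2$ of morphisms of the two factors. The pullback of $f$ is therefore $(\beta_1^*\omega)(v)$, which does not depend on the point of $Y_b$. This proves that $f$ is constant on the fibres.

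Now take any point of $P$, and let $P_G\subset P$ be the set of all points with the same form $G$. The field $v$ is tangent to $P_G$. The map $\pi$ makes $P_G$ a finite unramified covering, of degree $e=3^m(3m-3)!$, of a nonempty open subset of $X_m$. Summing the values of $\beta$ over its fibres, we get a morphism $\overline\beta$ from this open subset to $A$. By Lemma \ref{line}, $\overline\beta$ is constant. On the other hand, $(\overline\beta^{\,*}\omega)(v)$ is the sum of the values of $f$ over a fibre, and these values are equal. Hence $ef=0$ on $P_G$, and so $f=0$.
\end{proof}

\subsection{The irregularity of the varieties $Z_d/H$.}

\begin{thm}\label{main}
For every $d\geq3$ and every subgroup $H\subset\mathcal G_d$, the irregularity of a smooth projective model of $Z_d/H$ equals zero.
\end{thm}

\begin{proof}
By Claim \ref{ab}$(ii)$, it suffices to prove that $q(Z_d)=0$. For $d=3$ this holds because $Z_3$ is unirational, as we saw in the proof of Theorem \ref{cubic}. Let $d\geq4$, and assume that $q(Z_{d-1})=0$ and $q(Z_d)>0$.

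Choose a generic point $\tau=(F_0,G)\in T$. Then the affine space $E_\tau$ meets $E_0$, and the $\widetilde g_i$ do not all vanish identically on it. By Claim \ref{codim}, the points of $E_\tau$ that are not of types (0)--(3) lie in a subset of codimension at least two.

By Proposition \ref{const}, we have $\widetilde g_i|_{E_\tau}=c_ig$ for a nonzero polynomial $g$ on $E_\tau$ and constants $c_i$, not all zero. Every zero of $g$ is an indeterminacy point of $\widetilde\mu$. By Claim \ref{reg}, the zero set of $g$ has codimension at least two in $E_\tau$. Hence $g$ is a nonzero constant, and the $\widetilde g_i$ have no common zero on $E_\tau$.

But $E_\tau$ contains the point $(F_0,G,0)$, at which $F=F_0$ does not involve $z$. By Claim \ref{null} and (\ref{tilde}), we have $\widetilde g_i(F_0,G,\lambda)=0$ for all $i$ and all $\lambda\neq0$, and therefore also for $\lambda=0$. This is a contradiction.
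\end{proof}

\begin{cor}\label{nets}
Let $d\geq3$ and $H\subset\mathcal G_d$. For a generic plane $\Pi\subset\PP(V_d)$, the preimage $S$ of $\Pi\cap U_d$ in $Z_d/H$ is an irreducible surface with $q(S)=0$.
\end{cor}

\begin{proof}
By Zariski's theorem, $\pi_1(\Pi\cap U_d)\to\pi_1(U_d)$ is an isomorphism. Hence $S$ is connected, and $H^1(Z_d/H,\mathbb Q)\to H^1(S,\mathbb Q)$ is an isomorphism of mixed Hodge structures. For a smooth irreducible variety $X$, the subspace $W_1H^1(X,\mathbb Q)$ is the first cohomology group of a smooth compactification \cite[3.2.17]{De}, so its dimension is $2q(X)$. Therefore $q(S)=q(Z_d/H)=0$.
\end{proof}

\begin{rem}
By Theorems \ref{nonrat} and \ref{main}, for $d\geq4$ a smooth projective model of $Z_d$ has no nonzero holomorphic $1$-forms, but has a nonzero holomorphic form of some higher degree. We do not know whether this model is simply connected.
\end{rem}

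\end{document}
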